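\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\IC}{{\rm IC}}
\newcommand{\MS}{{\rm SS}}
\newcommand{\Eu}{{\rm Eu}}

\begin{document}
\title[A metric converse of the Thom-Mather theorem]{A metric converse of the Thom-Mather theorem and applications to the Euler obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whitney's conditions imply topological triviality, but the converse is false. We prove that a family of complex analytic germs is Whitney equisingular if and only if it has a topological trivialization that preserves asymptotically opposite pairs of points. The dimension, the codimension and the singular locus are arbitrary. In the same generality, we prove that outer bi-Lipschitz triviality implies Whitney's conditions for weighted homogeneous families and for centrally symmetric families. As a consequence, we obtain metric criteria for the constancy of the polar multiplicities, of the Euler obstruction and of the Euler obstruction of a function.
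\end{abstract}

\maketitle

\section{Introduction}
Let $X\subset \C^N\times\C^k$ be a germ of complex analytic set containing $T=\{0\}\times\C^k$, viewed as a family of germs $(X_t,0)\subset(\C^N,0)$. If $T$ is a stratum of a Whitney stratification of $X$, the theorem of Thom and Mather \cite{Mat} gives homeomorphisms $h_t:(X_0,0)\to(X_t,0)$ which depend continuously on $t$. The polar multiplicities and the Euler obstruction are then independent of $t$ \cite{LT1,Te}. Brian\c{c}on and Speder \cite{BS} showed that the converse fails. Their weighted homogeneous family
$$z^5+ty^6z+y^7x+x^{15}=0$$
is topologically trivial, but the Euler obstruction of $X_t$ at the origin jumps at $t=0$.

One would like to know what must be added to topological triviality in order to recover Whitney's conditions. L\^e and Teissier \cite{LT2} proved that it is enough to control the topology of the general linear sections of all codimensions. Linear sections also govern the formulas of Brasselet, Massey, Parameswaran and Seade \cite{BMPS} and of Dutertre and Grulha \cite{DG} for the Euler obstruction of a function. These results leave open which property of the homeomorphisms $h_t$ themselves keeps the invariants constant.

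The natural candidate is the bi-Lipschitz property for the outer metric. It holds along Mostowski's stratifications \cite{Mo}, which satisfy Whitney's conditions. In the other direction, Neumann and Pichon \cite{NP} showed that families of normal surfaces with constant outer Lipschitz geometry are Zariski equisingular. In higher dimensions, attention has focused on the multiplicity. It is preserved by bi-Lipschitz homeomorphisms with constant close enough to $1$ \cite{Co}. It is a bi-Lipschitz invariant of surfaces \cite{FFS}, and an ambient one of hypersurfaces of $\C^4$ \cite{Sa2}. It is constant in $\mu$-constant families of isolated hypersurface singularities \cite{FP}. However, from dimension three on it is not a bi-Lipschitz invariant \cite{BFSV}. So one cannot reach Whitney's conditions by proving that the polar multiplicities are determined by the Lipschitz type of each fibre.

We give here a necessary and sufficient condition on the $h_t$, valid in all dimensions. For two sequences of nonzero vectors, write $x_n\sim y_n$ if $|x_n-y_n|=o(|x_n|)$. We consider topological trivializations such that $|h_t(x)|$ is comparable with $|x|$. We say that $h$ {\it preserves opposition} if, whenever $x_n$, $y_n$ and $t_n$ tend to $0$,
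$$x_n\sim -y_n\quad\Longleftrightarrow\quad h_{t_n}(x_n)\sim -h_{t_n}(y_n).$$
Our first result (Theorems \ref{Main} and \ref{Converse}) is the following.

\medskip
{\it A stratification of $X$ which has $T$ as a stratum, and is a Whitney stratification outside $T$, satisfies Whitney's conditions along $T$ if and only if it has a trivialization that preserves opposition.}
\medskip

No section of $X$ appears in this criterion. The trivialization need not be Lipschitz or subanalytic, it need not extend to the ambient space, and it may move directions by arbitrary angles. Even if it is not assumed to preserve the singular locus, it forces Whitney's conditions between the smooth part of $X$ and $T$.

When the family has a symmetry, it is enough to preserve the relation $x_n\sim y_n$, as bi-Lipschitz trivializations do. This gives our second result (Corollary \ref{Lip}).

\medskip
{\it Assume that the germs $X_t$ are weighted homogeneous for fixed positive weights, or that they are invariant under $x\mapsto -x$. If the family is outer bi-Lipschitz trivial, then the smooth part of $X$ satisfies Whitney's conditions along $T$.}
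\medskip

Birbrair, Fernandes and Neumann \cite{BFN} discovered that the Lipschitz geometry changes in the Brian\c{c}on-Speder family. For the outer metric, we see that bi-Lipschitz triviality fails in every weighted homogeneous family which violates Whitney's conditions. We do not settle whether bi-Lipschitz triviality suffices for families without any symmetry.

The proofs go as follows. We magnify $X_t$ at a scale which tends to $0$ with $t$. The limit is an affine variety, which carries a perverse sheaf, and Whitney's conditions hold if all these limits are conic. By a rescaling argument modelled on Sampaio's \cite{Sa1}, the trivialization only tells us that the limits are homeomorphic to cones. The main point (Theorem \ref{Cone}) is that a symmetric affine variety which is uniformly homeomorphic to a cone is itself a cone. We prove it by applying Schur's lemma to a Fourier-Sato transform. The use of characteristic cycles to deduce regularity conditions from topological triviality goes back to Brian\c{c}on, Maisonobe and Merle \cite{BMM}. The final dimension count is in the spirit of \cite{Te,HM,LT3}.

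Section 2 fixes the setting and reviews Whitney's conditions and the Euler obstruction. Section 3 lists the results on perverse sheaves that we use. In Section 4 we prove a lemma on limits of homeomorphisms, and in Section 5 the theorem on cones. The main results and their applications are in Section 6.

\section{Whitney's conditions and the Euler obstruction}

Throughout the paper, $(X,0)\subset(\C^N\times\C^k,0)$ is a reduced complex analytic germ of pure dimension $d+k$, with $d\ge1$, which contains the germ of $T=\{0\}\times\C^k$. We work with small representatives. Points are written $(x,t)$ and covectors $(\xi,\tau)$. We put $X_t=\{x\mid (x,t)\in X\}$ and $X^0=X_{\rm reg}\setminus T$. The conormal space $C(X)$ is the closure of the conormal bundle of $X^0$. A {\it cone} is a closed algebraic subset of a complex vector space which is invariant under all homotheties.

The pair $(X^0,T)$ satisfies Verdier's condition (w) at a point of $T$ if there is a constant $c$ such that, above a neighbourhood of this point,
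$$|\tau|\le c\,|x|\,|\xi|\qquad\hbox{for all }(x,t;\xi,\tau)\in C(X).$$
Let $m_i(X,y)$ be the multiplicity at $y$ of the general local polar variety of codimension $i$. In particular, $m_0(X,y)$ is the multiplicity of $X$.

\begin{theorem}[\cite{Ve}, {\cite[Chapter V]{Te}}]\label{Teissier}
The following properties are equivalent:
\begin{enumerate}
\item $(X^0,T)$ satisfies Whitney's conditions {\rm (a)} and {\rm (b)} near $0$,
\item $(X^0,T)$ satisfies condition {\rm (w)} at $0$,
\item the numbers $m_i(X,y)$ are independent of $y\in T$ near $0$.
\end{enumerate}
Moreover, condition {\rm (w)} always holds on a dense open subset of $T$.
\end{theorem}

By \cite{LT1}, the Euler obstruction is given by $\Eu_X(y)=\sum_i(-1)^im_i(X,y)$. Let now $(Y,0)$ be an equidimensional germ with a Whitney stratification $\{V_i\}$, and let $f:(Y,0)\to(\C,0)$ have an isolated stratified critical point. The Brasselet number of $f$ \cite{DG} is
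$${\rm B}_{f,Y}(0)=\sum_i\chi\big(V_i\cap B_\varepsilon\cap f^{-1}(\delta)\big)\,\Eu_Y(V_i),\qquad 0<|\delta|\ll\varepsilon\ll1 .$$
By \cite{BMPS}, the Euler obstruction of $f$ is $\Eu_{f,Y}(0)=\Eu_Y(0)-{\rm B}_{f,Y}(0)$.

\begin{definition}\label{Triv}
A trivialization of $X$ is a germ of homeomorphism $h:(X_0\times\C^k,0)\to(X,0)$ of the form $h(x,t)=(h_t(x),t)$, such that for some constant $K$:
$$K^{-1}|x|\le|h_t(x)|\le K|x|.$$
It preserves tangency if, for all sequences $x_n,y_n\to0$ in $X_0\setminus\{0\}$ and $t_n\to0$,
$$x_n\sim y_n\quad\Longleftrightarrow\quad h_{t_n}(x_n)\sim h_{t_n}(y_n).$$
It preserves opposition if, for all such sequences,
$$x_n\sim -y_n\quad\Longleftrightarrow\quad h_{t_n}(x_n)\sim -h_{t_n}(y_n).$$
\end{definition}

We call $h$ {\it bi-Lipschitz} if the $h_t$ are bi-Lipschitz for the distance of $\C^N$, with a constant independent of $t$. Such a trivialization preserves tangency.

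\begin{lemma}\label{OppTan}
A trivialization that preserves opposition preserves tangency.
\end{lemma}
{\it Proof.} As $r\to0$, the sets $r^{-1}X_0$ converge to the tangent cone of $X_0$, which is invariant under $-1$. Hence, given $x_n\to 0$, there are $z_n\in X_0$ with $z_n\sim-x_n$. Then $h_{t_n}(z_n)\sim-h_{t_n}(x_n)$. Since $\sim$ is an equivalence relation, the following statements are successively equivalent: $x_n\sim y_n$; $z_n\sim-y_n$; $h_{t_n}(z_n)\sim-h_{t_n}(y_n)$; $h_{t_n}(x_n)\sim h_{t_n}(y_n)$. $\hfill\Box$

\section{Nearby cycles and the singular support}

All sheaves have complex coefficients. General references are \cite{KS,Sch,Di}.

For a reduced equidimensional analytic set $Y$, let $\IC_Y$ be its intersection complex, shifted so as to be perverse. It is self-dual, and it is simple if $Y$ is irreducible. It is preserved by arbitrary homeomorphisms \cite{GM}. We shall also use that a homeomorphism between analytic sets maps irreducible components onto irreducible components \cite[Appendix]{GL}.

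A perverse sheaf $P$ on a complex manifold has a characteristic cycle, which depends only on the function $z\mapsto\chi(P_z)$. This cycle is effective, and its support is the singular support $\MS(P)$. Thus $\MS(P)$ is a union of conormal spaces. We have $C(Y)\subset\MS(\IC_Y)$.

Let $f$ be a holomorphic function and let $i$ be the inclusion of $f^{-1}(0)$. The nearby and vanishing cycle functors $\psi_f$ and $\phi_f$ are shifted so as to preserve perversity. They commute with duality. There is a triangle
$$i^*P[-1]\longrightarrow\psi_fP\stackrel{\rm can}{\longrightarrow}\phi_fP\longrightarrow$$
and there is a morphism ${\rm var}:\phi_fP\to\psi_fP$ such that ${\rm var}\circ{\rm can}=M-{\rm id}$, where $M$ is the monodromy. If $P$ has no nonzero subobject or quotient supported in $f^{-1}(0)$, then ${\rm can}$ is surjective and ${\rm var}$ is injective.

\begin{theorem}\label{Micro}
Let $P$ be a perverse sheaf on a complex manifold.
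\begin{enumerate}
\item {\rm \cite{Ma}} If $f(z)=0$ and $\phi_fP$ vanishes near $z$, then $(z;df_z)\notin\MS(P)$.
\item {\rm \cite[Section 9.4]{KS}} Let $L$ be a submanifold such that $\MS(P)$ contains no nonzero covector conormal to $L$. Then $\MS(P_{\vert L})$ is the image of $\MS(P)_{\vert L}$ in $T^*L$.
\item {\rm \cite{Gi,Sab}} Assume that the manifold is open in $\C^N\times\C$, with last coordinate $s$. If $s_n\to0$, $s_n\ne0$, and if points $(z_n;\xi_n)\in\MS(P_{\vert s=s_n})$ converge to $(z;\xi)$, where $(z,0)$ lies in the manifold, then $(z;\xi)\in\MS(\psi_sP)$.
\end{enumerate}
\end{theorem}
The last two statements express that the characteristic cycle commutes with non-characteristic restriction and with specialization. There is no cancellation, because the cycles are effective.

Finally we recall the Fourier-Sato transform $G\mapsto\widehat G$. Its use in projective duality is due to Brylinski \cite{Br}.

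\begin{theorem}[{\cite[Sections 3.7 and 5.5]{KS}}]\label{Fourier}
The Fourier-Sato transform is an equivalence between the derived categories of conic sheaves on a vector space $V$ and on its dual. It has the following properties.
\begin{enumerate}
\item It is compatible with linear automorphisms of $V$.
\item If $i$ is the inclusion of a linear subspace and $p$ is its transpose, then the transform of $i^*G$ is $Rp_!\widehat G$, up to a shift.
\item The support of $\widehat G$ is $\{\eta\mid(0;\eta)\in\MS(G)\}$. This set is also the projection of $\MS(G)\subset V\times V^*$ to $V^*$.
\end{enumerate}
\end{theorem}

\section{A lemma on limits of homeomorphisms}

A {\it degeneration} is a reduced equidimensional analytic subset $\mathcal Y$ of an open neighbourhood of $\C^N\times\{0\}$ in $\C^N\times\C$, with no irreducible component in $\{s=0\}$. We denote its fibres by $Y_s\subset\C^N$ and we put $\Psi_{\mathcal Y}=\psi_s\IC_{\mathcal Y}$. This is a self-dual perverse sheaf supported on $Y_0$.

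The function $s$ is open on $\mathcal Y$. So, for every sequence $s_n\to0$, the set $Y_0$ is the set of limits of convergent sequences $z_n\in Y_{s_n}$.

Let $z\in Y_0$. Near $z$, the fibres $Y_s$ with $s\neq0$ small are transverse to a Whitney stratification of $\mathcal Y$. By the Milnor-L\^e fibration theorem, if $0<\varepsilon'<\varepsilon\ll1$ and $0<|s|\ll\varepsilon'$, the restriction map
\begin{equation}\label{stalk}
H^j\big(Y_s\cap B(z,\varepsilon);\IC_{Y_s}\big)\longrightarrow H^j\big(Y_s\cap B(z,\varepsilon');\IC_{Y_s}\big)
\end{equation}
is an isomorphism, and both spaces are isomorphic to $\mathcal H^j(\Psi_{\mathcal Y})_z$. Here $B(z,\varepsilon)$ is the open ball.

\begin{lemma}\label{Limit}
Let $\mathcal Y'$ and $\mathcal Y$ be degenerations and let $s_n\to0$, $s_n\neq0$. Let $g_n$ be a homeomorphism from an open subset of $Y'_{s_n}$ onto an open subset of $Y_{s_n}$. Assume that:
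\begin{enumerate}
\item for each $R$, and for $n$ large, these open subsets contain all the points of $Y'_{s_n}$ and of $Y_{s_n}$ of norm at most $R$,
\item $K^{-1}|v|\le|g_n(v)|\le K|v|$ for a constant $K$,
\item for bounded sequences $v_n,w_n\in Y'_{s_n}$, and along any subsequence, $v_n-w_n\to0$ if and only if $g_n(v_n)-g_n(w_n)\to0$.
\end{enumerate}
Then, after passing to a subsequence, there is a homeomorphism $g:Y'_0\to Y_0$ such that $v_n\to v$ implies $g_n(v_n)\to g(v)$. Moreover, for all $v\in Y_0'$ and all $j$:
$$\dim\mathcal H^j(\Psi_{\mathcal Y'})_v=\dim\mathcal H^j(\Psi_{\mathcal Y})_{g(v)}.$$
\end{lemma}
{\it Proof.} We may assume that the graphs of the $g_n$ converge, in the sense of Kuratowski, to a closed set $\Gamma\subset Y'_0\times Y_0$. By (1) and (2), the two projections of $\Gamma$ are surjective and proper. By (3), they are injective. So $\Gamma$ is the graph of a homeomorphism $g$. By (2) again, $v_n\to v$ if and only if $g_n(v_n)\to g(v)$, and this holds along every subsequence.

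Fix $v$ and put $z=g(v)$. By the last property, we can choose successively small radii $\varepsilon_1>\varepsilon_2>\varepsilon_3>\varepsilon_4$ such that, for $n$ large:
$$g_n\big(Y'_{s_n}\cap B(v,\varepsilon_1)\big)\supset Y_{s_n}\cap B(z,\varepsilon_2)\supset g_n\big(Y'_{s_n}\cap B(v,\varepsilon_3)\big)\supset Y_{s_n}\cap B(z,\varepsilon_4).$$
Taking cohomology with coefficients in $\IC_{Y_{s_n}}$, we get maps $H_1\to H_2\to H_3\to H_4$. Since $g_n$ preserves intersection complexes, (\ref{stalk}) shows that $H_1\to H_3$ and $H_2\to H_4$ are isomorphisms for $n$ large. Hence $H_2\to H_3$ is surjective and injective. Its source is the stalk of $\Psi_{\mathcal Y}$ at $z$, and its target is the stalk of $\Psi_{\mathcal Y'}$ at $v$. $\hfill\Box$

\section{Affine varieties homeomorphic to cones}

In this section we show that a symmetry turns a topological cone into a linear one.

\begin{definition}
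A homeomorphism $g$ between two closed subsets of $\C^N$ is uniform if $K^{-1}|v|\le|g(v)|\le K|v|$ for some $K$ and if, for all sequences of nonzero vectors in its domain, bounded or not:
$$v_n\sim w_n\quad\Longleftrightarrow\quad g(v_n)\sim g(w_n).$$
A linear automorphism $A$ of $\C^N$ is admissible if $A=\lambda\,{\rm id}$ with $\lambda\ne1$, or if all its eigenvalues have modulus less than $1$.
\end{definition}

Let $S\subset\C^N$ be an irreducible algebraic set of dimension $e\ge 1$. Let $\mathcal S\subset\C^N\times\C$ be the closure of $\{(sv,s)\mid v\in S,\ s\neq0\}$. It is an irreducible cone. It is also a degeneration, with fibres $sS$ for $s\neq0$. Its special fibre is the cone at infinity $S_\infty$ of $S$. We put $G=\IC_{\mathcal S}$, and we denote by $i$ the inclusion of $\{s=0\}$.

\begin{lemma}\label{Simple}
Assume that there is a uniform homeomorphism $g$ from a cone $S'$ onto $S$. Then $i^*G[-1]$ is a simple perverse sheaf, and $(0;ds)\notin\MS(G)$.
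\end{lemma}
{\it Proof.} We apply Lemma \ref{Limit} to $\mathcal Y'=S'\times\C$, $\mathcal Y=\mathcal S$ and $g_n(v)=s_ng(v/s_n)$. To check its third hypothesis, we pass to subsequences on which $|v_n|$ either tends to $0$ or is bounded away from $0$. In the first case we use the bounds on $|g(v)|$, and in the second the fact that $g$ preserves $\sim$.

We obtain a homeomorphism $S'\to S_\infty$. Since $S'$ is homeomorphic to $S$, both $S'$ and $S_\infty$ are irreducible. As $\Psi_{\mathcal Y'}=\IC_{S'}$, the stalks of $\Psi=\psi_sG$ have, in each degree, the same dimensions as those of $\IC_{S_\infty}$.

In particular, $\dim{\rm supp}\,\mathcal H^{-j}(\Psi)<j$ for $0\le j<e$. So $\Psi$ has no nonzero quotient supported on a proper subvariety of $S_\infty$. Being self-dual, it has no such subobject either. Its generic rank is one, so it is the intermediate extension of a local system of rank one. Therefore $\Psi$ is simple, and its monodromy $M$ is a scalar. The generic stalk of $\Psi$ is the intersection cohomology in degree zero of a local fibre. It is spanned by the constant function $1$, which is fixed by $M$. Hence $M={\rm id}$.

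Thus ${\rm var}\circ{\rm can}=0$. Since ${\rm can}$ is surjective and ${\rm var}$ is injective, $\phi_sG=0$. It follows that $i^*G[-1]\simeq\Psi$, and Theorem \ref{Micro} (1) gives the second assertion. $\hfill\Box$

\begin{theorem}\label{Cone}
Let $S\subset\C^N$ be an irreducible algebraic set which is the image of a cone by a uniform homeomorphism. If $A(S)=S$ for some admissible $A$, then $S$ is a cone.
\end{theorem}
{\it Proof.} If $S$ is a point, it is the origin. So we assume that $e\ge1$. Write the covectors on $\C^N\times\C$ as $(\xi,\sigma)$, and let $W$ be the support of $\widehat G$. By Theorem \ref{Fourier} (3), $W$ is a cone, and by Lemma \ref{Simple}:
\begin{equation}\label{axis}
W\cap\{\xi=0\}=\{0\}.
\end{equation}
We claim that $\sigma=0$ on $W$.

Suppose first that the eigenvalues of $A$ have modulus less than $1$. The sheaf $G$ is invariant under $A\times{\rm id}$. So if $(\xi,\sigma)\in W$, then $({}^tA^n\xi,\sigma)\in W$ for all $n$. Letting $n$ tend to infinity, we find that $(0,\sigma)\in W$. Hence $\sigma=0$ by (\ref{axis}).

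Suppose now that $A=\lambda\,{\rm id}$ with $\lambda\neq1$. Let $p(\xi,\sigma)=\xi$. By (\ref{axis}), $p$ is finite on $W$, so that:
\begin{equation}\label{sum}
(Rp_!\widehat G)_\xi=\bigoplus_{\sigma\,:\,(\xi,\sigma)\in W}\widehat G_{(\xi,\sigma)}.
\end{equation}
By Theorem \ref{Fourier} (2), Lemma \ref{Simple} and Schur's lemma:
$${\rm End}(Rp_!\widehat G)={\rm End}(i^*G)=\C .$$
Since $\lambda S=S$, the set $\mathcal S$ is invariant under $(v,s)\mapsto(v,\lambda s)$. Hence there is an isomorphism $\rho_*\widehat G\simeq\widehat G$, where $\rho(\xi,\sigma)=(\xi,\lambda\sigma)$. As $p\circ\rho=p$, it induces an automorphism of $Rp_!\widehat G$. In (\ref{sum}), this automorphism maps the summand of index $\sigma$ onto the summand of index $\lambda\sigma$. But it is a scalar, so it preserves each summand. Therefore $\widehat G_{(\xi,\sigma)}\neq0$ implies $\sigma=\lambda\sigma$, that is $\sigma=0$. The claim is proved.

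Let $v$ be a smooth point of $S$ and let $\xi$ be conormal to $S$ at $v$. Then $(\xi,-\langle v,\xi\rangle)$ is conormal to $\mathcal S$ at $(v,1)$. It belongs to $W$ by Theorem \ref{Fourier} (3), so $\langle v,\xi\rangle=0$. Thus the Euler vector field is tangent to $S$, and $S$ is a cone. $\hfill\Box$

The conclusion of Lemma \ref{Simple} would not suffice without the symmetry. It holds, for instance, for the complement of a smooth hyperplane section of the Veronese surface, which is rationally acyclic and is not a cone.

We need a version of the theorem for constructible functions.

\begin{corollary}\label{ConeFunction}
Let $g:Z'\to Z$ be a uniform homeomorphism from a cone onto an algebraic subset of $\C^N$. Let $\alpha'$ and $\alpha$ be algebraically constructible functions on $Z'$ and $Z$, such that $\alpha'=\alpha\circ g$ and $\alpha'$ is invariant under homotheties. Assume one of the following:
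\begin{enumerate}
\item $g(-v)=-g(v)$ for all $v$,
\item $Z$ and $\alpha$ are invariant under an admissible $A$.
\end{enumerate}
Then $\alpha$, extended by zero to $\C^N$, is invariant under homotheties.
\end{corollary}
{\it Proof.} For a level set $E_0\subset Z$ of $\alpha$, put $E_{j+1}=\overline{E_j}\setminus E_j$. These sets are empty for $j$ large, and $1_{E_0}=\sum_j(-1)^j1_{\overline{E_j}}$. So it is enough to prove that each irreducible component $S$ of each $\overline{E_j}$ is a cone. The set $g^{-1}(\overline{E_j})$ is obtained from $\alpha'$ by the same topological construction, so it is a cone. Its irreducible component $g^{-1}(S)$ is a cone too. By Theorem \ref{Cone}, it remains to find an admissible map that preserves $S$.

In case (1), we have $-S=S$. In case (2), $A$ permutes the components of $\overline{E_j}$. If its eigenvalues have modulus less than $1$, we use a power of $A$ that fixes $S$.

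If $A=\lambda\,{\rm id}$, we show that $\lambda S=S$. The components $S$ and $\lambda S$ have the same cone at infinity. Let $v\in g^{-1}(S)$ be nonzero. The points $g(nv)\in S$ tend to infinity, so along a subsequence there are $z_n\in\lambda S$ with $z_n\sim g(nv)$. Then $g^{-1}(z_n)\sim nv$. Since $g^{-1}(\lambda S)$ is a cone, it contains $v$. Hence $S\subset\lambda S$, and the two components are equal. $\hfill\Box$

\section{Converse of the Thom-Mather theorem and applications}

We return to the family $X$ of Section 2.

\begin{theorem}\label{Main}
Assume that $X$ has a trivialization $h$ with one of the following properties:
\begin{enumerate}
\item $h$ preserves opposition,
\item $h$ preserves tangency, and the germ $X$ is invariant under $A\times{\rm id}$ for some admissible $A$.
\end{enumerate}
Then $(X^0,T)$ satisfies Whitney's conditions near $0$.
\end{theorem}

The proof requires three lemmas, in which we keep these hypotheses. In both cases $h$ preserves tangency, by Lemma \ref{OppTan}. We may assume that $d<N$, for otherwise $X$ is smooth.

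\begin{lemma}\label{NonChar}
Let $(x,t;\xi,\tau)\in C(X)$ lie above a small neighbourhood of $0$. If $\xi=0$ then $\tau=0$. Moreover, $(x;\xi)\in\MS(\IC_{X_t})$.
\end{lemma}
{\it Proof.} The homeomorphism $h$ commutes with $t$, and $h^*\IC_X$ is the pull-back of $\IC_{X_0}[k]$ to $X_0\times\C^k$. So $\IC_X$ has no vanishing cycles for any nonconstant affine function of $t$. By Theorem \ref{Micro} (1), $\MS(\IC_X)$ contains no covector $(0,\tau)$ with $\tau\neq0$. The trivialization also shows that $\IC_X$ restricts to $\IC_{X_t}[k]$ on each fibre. Since $C(X)\subset\MS(\IC_X)$, Theorem \ref{Micro} (2) gives the second assertion. $\hfill\Box$

The projectivized conormal space $\mathcal C\subset X\times\PP^{N+k-1}$ has pure dimension $N+k-1$. By the lemma, forgetting $\tau$ defines a finite map from $\mathcal C$ onto an analytic set $\mathcal P\subset X\times\PP^{N-1}$ of the same pure dimension. The fibre of $\mathcal P$ over $t$ lies in the projectivization of $\MS(\IC_{X_t})$. So it has dimension at most $N-1$.

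\begin{lemma}\label{Euler}
Let $(x(s),t(s),[\xi(s)])$ be a holomorphic arc in $\mathcal P$ with $t(0)=0$ and $\xi(0)\neq0$. Assume that $x(s)=s^av(s)$, with $a\ge1$ and $v(0)\neq0$. Then $\langle v(0),\xi(0)\rangle=0$.
\end{lemma}
{\it Proof.} Let $\mathcal Y$ and $\mathcal Y'$ be the degenerations whose fibres over $s\neq0$ are:
$$Y_s=s^{-a}X_{t(s)},\qquad Y'_s=s^{-a}X_0 .$$
They have pure dimension $d+1$, because $X$ is topologically trivial. Put $Z=Y_0$ and $Z'=Y'_0$. Let $\alpha$ and $\alpha'$ be the Euler characteristics of the stalks of $\Psi_{\mathcal Y}$ and $\Psi_{\mathcal Y'}$.

The space $\mathcal Y$ is a chart of the blow-up of $\{(x,s)\mid x\in X_{t(s)}\}$ along the ideal $(x_1,\ldots,x_N,s^a)$. The fibre of this blow-up over the origin is a closed subset of $\PP^N$. The nearby cycles of the intersection complex of the blow-up are constructible on this fibre. By Chow's theorem, $Z$ is algebraic and $\alpha$ is algebraically constructible. The same holds for $Z'$ and $\alpha'$. Moreover, the maps $(v,s)\mapsto(c^{-a}v,cs)$, $c\in\C^*$, preserve $\mathcal Y'$ near $\{s=0\}$. So $Z'$ is a cone and $\alpha'$ is invariant under homotheties.

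Since $h$ preserves tangency, for every $\varepsilon>0$ there is $\delta>0$ such that, for $x,y\in X_0$ and $|x|,|y|,|t|<\delta$:
\begin{equation}\label{epsdelta}
\begin{aligned}
|x-y|<\delta|x|\ &\Longrightarrow\ |h_t(x)-h_t(y)|\le\varepsilon|x|,\\
|h_t(x)-h_t(y)|<\delta|x|\ &\Longrightarrow\ |x-y|\le\varepsilon|x| .
\end{aligned}
\end{equation}
Choose $s_n\to0$, $s_n\neq 0$, and put $g_n(v)=s_n^{-a}h_{t(s_n)}(s_n^av)$. The hypotheses of Lemma \ref{Limit} follow from (\ref{epsdelta}) and from the bounds on $|h_t(x)|$. We get a homeomorphism $g:Z'\to Z$ with $\alpha'=\alpha\circ g$. The implications (\ref{epsdelta}) are unchanged by rescaling, so they hold for $g$ on the whole of $Z'$. Thus $g$ is uniform.

If $h$ preserves opposition, take $v_n\to v\neq 0$ and $w_n\to-v$ in $Y'_{s_n}$. Then $g_n(v_n)\sim-g_n(w_n)$, and so $g(-v)=-g(v)$. If $X$ is invariant under $A\times{\rm id}$, then $Z$ and $\alpha$ are invariant under $A$. In both cases, Corollary \ref{ConeFunction} shows that $\alpha$ is invariant under homotheties.

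The characteristic cycle of $\Psi_{\mathcal Y}$ is determined by $\alpha$. So it is invariant under homotheties, and so is each of its components, since $\C^*$ is connected. Therefore $\MS(\Psi_{\mathcal Y})$ is a union of conormal spaces of cones, and $\langle v,\xi\rangle$ vanishes on it. By Lemma \ref{NonChar}, $(v(s);\xi(s))\in\MS(\IC_{Y_s})$ for $s\neq0$. By Theorem \ref{Micro} (3), $(v(0);\xi(0))\in\MS(\Psi_{\mathcal Y})$. $\hfill\Box$

Let $\mathcal B\subset\mathcal P\times\PP^{N-1}$ be the closure of the set of points $(x,t,[\xi],[x])$ with $x\neq0$. Let $F\subset\PP^{N-1}\times\PP^{N-1}$ be its fibre over $(x,t)=(0,0)$.

\begin{lemma}\label{Dimension}
We have $\dim F\le N-2$.
\end{lemma}
{\it Proof.} Let $F_0$ be defined in the same way as $F$, starting from $\mathcal P\cap\{t=0\}$. The latter set has dimension at most $N-1$, so $\dim F_0\le N-2$. We prove that $F\subset F_0$.

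Let $q\in F$. Choose a holomorphic arc in $\mathcal B$ through $q$ which is not contained in $\{x=0\}$. Let $t(s)$ be its component in $\C^k$, where $s$ lies in a small disc $\Delta$. We put:
$$\mathcal Q=\{(x,s,[\xi])\mid(x,t(s),[\xi])\in\mathcal P\}.$$
This set is defined by $k$ equations in $\mathcal P\times\Delta$, so its components have dimension at least $N$. Its fibres over $\Delta$ have dimension at most $N-1$. Hence it has pure dimension $N$, and none of its components lies in $\{s=0\}$. Let $\mathcal B_{\mathcal Q}$ be the closure of the graph of $[x]$ over $\mathcal Q\setminus\{x=0\}$. Then $\mathcal B_{\mathcal Q}\cap\{s=0\}$ has pure dimension $N-1$ and contains $q$. Let $D$ be one of its irreducible components through $q$. If $D\not\subset\{x=0\}$, then $q\in F_0$.

Assume that $D\subset\{x=0\}$, so that $D\subset\PP^{N-1}\times\PP^{N-1}$. The normalization of $\mathcal B_{\mathcal Q}$ is smooth at a general point of a divisor above $D$. There it has coordinates $(u,z)=(u,z_1,\ldots,z_{N-1})$ in which:
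$$s=u^b,\qquad x=u^av(u,z),\qquad \xi=\xi(u,z),$$
where $a,b\ge1$ and the vectors $v$ and $\xi$ do not vanish. Lemma \ref{Euler}, applied to the arcs on which $z$ is constant, gives:
$$\langle v(0,z),\xi(0,z)\rangle=0 .$$
For fixed $u\neq0$, the parameter $t$ is fixed, and $z\mapsto(x;\xi)$ takes its values in the conic Lagrangian set $\MS(\IC_{X_t})$. Hence $\langle d_zv,\xi\rangle=0$, and by continuity this also holds for $u=0$.

These two relations show that the map
$$(c,c',z)\longmapsto\big(c\,v(0,z);\,c'\xi(0,z)\big)\in T^*\C^N,\qquad c,c'\in\C^*,$$
pulls back the canonical $1$-form to zero. So its rank is at most $N$. But its generic rank is $\dim D+2=N+1$, a contradiction. $\hfill\Box$

{\it Proof of Theorem \ref{Main}.} Let $\mathcal N$ be the normalized blow-up of $\mathcal C$ along the ideal $(x_1,\ldots,x_N)$. It has pure dimension $N+k-1$ and it is finite over $\mathcal B$. So its fibre $\mathcal N_0$ over $(x,t)=(0,0)$ is compact, of dimension at most $N-2$.

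Let $q\in\mathcal N_0$, and choose a holomorphic lift $(\xi,\tau)$ of the homogeneous coordinates near $q$. Since $\xi\neq0$, the ideal generated by the products $x_i\xi_j$ is principal. Let $\gamma$ be a generator, so that $|\gamma|$ is comparable with $|x|\,|\xi|$.

Suppose that some quotient $\tau_l/\gamma$ is not holomorphic at $q$. As $\mathcal N$ is normal, its polar set contains a hypersurface $D$ through $q$, and $D\subset\{x=0\}$. We have $\dim D=N+k-2$, and the fibre of $t:D\to\C^k$ through $q$ has dimension at most $N-2$. So this map is open near $q$. Hence $D$ contains points above the dense open subset of $T$ on which condition (w) holds. Near such a point $\tau_l/\gamma$ is bounded, which is absurd.

Thus all the quotients $\tau_l/\gamma$ are holomorphic along $\mathcal N_0$. By compactness, $|\tau|\le c\,|x|\,|\xi|$ above a neighbourhood of $0$. We conclude by Theorem \ref{Teissier}. $\hfill\Box$

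\begin{corollary}\label{Lip}
Assume that $X$ has a bi-Lipschitz trivialization. Assume also that the germs $X_t$ are weighted homogeneous for the same positive weights on the coordinates of $\C^N$, or that they are all invariant under $x\mapsto\lambda x$ for some $\lambda\in\C^*\setminus\{1\}$. Then $(X^0,T)$ satisfies Whitney's conditions near $0$. In particular the multiplicity, the polar multiplicities and the Euler obstruction of $X$ are constant along $T$ near $0$.
\end{corollary}
{\it Proof.} If the weights are $w_1,\ldots,w_N$, the diagonal matrix with entries $2^{-w_i}$ is admissible. Apply Theorems \ref{Main} and \ref{Teissier}. $\hfill\Box$

We now consider a complex analytic stratification $\{V_i\}$ of $X$ which has $T$ as a stratum and which satisfies Whitney's conditions outside $T$. If $X\setminus T$ is smooth, one can take $T$ and the connected components of $X\setminus T$. A trivialization is {\it stratified} if it maps the germ of $(V_i\cap\{t=0\})\times\C^k$ onto the germ of $V_i$, for every $i$.

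\begin{theorem}\label{Converse}
The following properties are equivalent:
\begin{enumerate}
\item $\{V_i\}$ is a Whitney stratification near $0$,
\item $X$ has a stratified trivialization that preserves opposition.
\end{enumerate}
If the germs of the strata are invariant under $A\times{\rm id}$ for an admissible $A$, they are also equivalent to:
\begin{enumerate}
\item[(3)] $X$ has a stratified trivialization that preserves tangency.
\end{enumerate}
\end{theorem}
{\it Proof.} Assume (2), or (3) together with the symmetry. Let $V_i\neq T$ be a stratum with $0\in\overline{V_i}$. The trivialization restricts to a trivialization of $\overline{V_i}$ with the same property. By Theorem \ref{Main}, the pair $(V_i,T)$ satisfies Whitney's conditions. This proves (1).

The other direction follows from the results of Teissier and Verdier. If (1) holds, the stratification satisfies (w), by Theorem \ref{Teissier}. By \cite[Section 4]{Ve}, the $2k$ real coordinate vector fields of $\C^k$ lift to rugose stratified vector fields on $X$, which have continuous flows. These lifts are tangent to $T$. Rugosity along $T$ then implies that their components in $\C^N$ are $O(|x|)$. Composing the flows and using Gronwall's inequality, we obtain a stratified trivialization such that:
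$$|h_t(x)-x|\le c\,|t|\,|x| .$$
So $h_{t_n}(x_n)\sim x_n$ whenever $t_n\to0$, and $h$ preserves opposition and tangency. $\hfill\Box$

It is not enough to preserve pairs of exactly opposite points. The curves $X_t=\{(tu,u^3,u^5)\mid u\in\C\}$ have a trivialization which preserves $|x|$ and $\arg u$. It satisfies $h_t(-x)=-h_t(x)$. However, $X_0$ has multiplicity $3$ and the other $X_t$ are smooth.

Finally we apply the theorem to functions. Let $f:(X,0)\to(\C,0)$ be holomorphic, and put $f_t=f(\cdot,t):X_t\to\C$. We assume that $f^{-1}(0)$ is a union of strata which contains $T$, and that each $f_t$ has an isolated stratified critical point at $0$.

\begin{corollary}\label{Function}
Assume that $X$ has a stratified trivialization that preserves opposition. Then the numbers
$$\Eu_{X_t}(0),\qquad {\rm B}_{f_t,X_t}(0),\qquad \Eu_{f_t,X_t}(0)$$
are independent of $t$ near $0$. The same holds if $X$ has a stratified bi-Lipschitz trivialization and the strata are invariant under $A\times{\rm id}$ for an admissible $A$.
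\end{corollary}
{\it Proof.} By Theorem \ref{Converse}, $\{V_i\}$ is a Whitney stratification. The slices $\C^N\times\{t\}$ are transverse to it near $0$. So $\Eu_{X_t}$ is the restriction of $\Eu_X$, which is constant on each stratum, and in particular on $T$.

By \cite{BMM,Pa}, the stratification satisfies Thom's condition $(a_f)$. Thom's second isotopy lemma gives stratified homeomorphisms $(X_0,0)\to(X_t,0)$ which carry $f_0$ to $f_t$. Hence the Euler characteristic of the intersection of $V_i$ with the Milnor fibre of $f_t$ does not depend on $t$. So the Brasselet number is constant, and so is $\Eu_{f_t,X_t}(0)=\Eu_{X_t}(0)-{\rm B}_{f_t,X_t}(0)$. $\hfill\Box$

\end{document}
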